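# Resonance spectra of kicked scattering systems from finite open quantum maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on periodically kicked scattering systems has suggested that open quantum maps with strong absorption miss the resonances found by complex scaling. We prove that they do reproduce them in the semiclassical limit, provided the opening is sufficiently smooth. We treat analytic kicks with a repulsive Gaussian tail and a hyperbolic trapped set of dimension $2d<2$. Away from the continuous spectrum, the resonances agree one by one with the eigenvalues of an explicit sub-unitary matrix of size $O(1/\hbar)$. The error is $\exp(-\hbar^{-\tau})$, and a suitable opening brings $\tau$ arbitrarily close to $1-d$. The fractal Weyl upper bound for these resonances follows. We also prove that weak absorbing potentials converge to the resonances at fixed $\hbar$.

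## I. Introduction

Predictions for chaotic scattering, such as fractal Weyl laws and spectral gaps, are commonly tested on open quantum maps [1, 2]. These are unitary matrices multiplied by an absorber. Whether their eigenvalues are the resonances of an actual scattering system is a separate question.

Mertig and Shudo [3] examined this question for periodically kicked scattering systems. They computed resonances by complex scaling and observed numerically that (i) weak absorbing potentials give the same values, whereas (ii) strong absorbers and projectors do not. They left open a proof of (i) and a reduction of the system to a finite sub-unitary matrix. On the basis of (ii), they questioned whether open maps can test the fractal Weyl law, a doubt repeated in Ref. [4].

The closest rigorous results concern other settings. For time-independent Hamiltonians at positive energy, Nonnenmacher, Sjöstrand and Zworski reduced resonances to matrices which depend on the spectral parameter and are defined through an auxiliary problem [5]. They also proved the fractal Weyl upper bound for such maps [6]. Stefanov showed that a fixed absorber approximates resonances of width $O(\hbar^N)$, $N\gg1$ [7], which excludes the finite decay rates of chaotic scattering. For open baker maps, Dyatlov and Jin showed that changing the cutoff turns eigenvalues into quasi-eigenvalues [8]. The weak-absorption method [9] was justified for time-independent operators by Zworski [10] and Xiong [11].

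In this paper we show that a fixed smooth opening, which absorbs totally outside a bounded interval, reproduces the resonances of a kicked system with their multiplicities. The result covers all bounded decay rates and gives the finite matrix asked for in Ref. [3]. We also prove observation (i).

There are two difficulties. First, quasi-energies are defined modulo $2\pi\hbar$, so every resonance is coupled to very slow particles in the tail of the potential. We remove these with an $\hbar$-dependent contour that follows an anti-Stokes line. Second, eigenvalues of non-normal operators can be extremely sensitive. We bound this sensitivity by the dimension of the trapped set and make all errors smaller still.

Section II fixes the setting, and Sec. III checks the assumptions for the model of Ref. [3]. Section IV states and proves the results, which are discussed in Sec. V. Three lemmas are proved in the appendices.

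## II. Kicked scattering systems

We consider $H=p^2/2+V(q)\sum_n\delta(t-n)$, where $V$ is entire, even, and real on the real axis. We assume:

**(A1)** $V'(q)<0$ for $q>x_f$, for some $x_f\ge0$.

**(A2)** For some $\beta>0$, $V'(z)/V(z)=-\beta z\,(1+o(1))$ as $z\to\infty$ in every sector $|\arg z|\le\theta'<\pi/4$.

Thus $V$ decays like a Gaussian in these sectors and is positive beyond $x_f$. Its derivatives are bounded in horizontal strips.

*Classical map* – The positions at successive kicks obey
$$q_{n+1}-2q_n+q_{n-1}=-V'(q_n).\tag{1}$$
We write this as $f(q_{n-1},q_n)=(q_n,q_{n+1})$. The trapped set $\mathcal K$ is the union of all bounded orbits. By (A1), an orbit with some $|q_n|>x_f$ escapes in one time direction, so $\mathcal K$ is a compact subset of $[-x_f,x_f]^2$. The last assumption is:

**(A3)** $\mathcal K$ is uniformly hyperbolic and has upper box dimension $2d<2$.

*Quantum map* – The unitary one-period propagator $U$ has the kernel
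$$K(q,q')=\frac{e^{iS(q,q')/\hbar}}{\sqrt{2\pi i\hbar}},\qquad S=\frac{(q-q')^2-V(q)-V(q')}{2}.\tag{2}$$
A *contour* is a curve $\gamma(s)=s+ig(s)$ with $g$ Lipschitz. We write $U_\gamma$ for the operator on $L^2(\mathbb R)$ with kernel $K(\gamma(s),\gamma(s'))\gamma'(s')$, and $F_\gamma$ for the same operator with $V=0$. Then $U_\gamma=mF_\gamma m$ with $m=e^{-iV(\gamma)/2\hbar}$, and
$$|F_\gamma(s,s')|\le C\hbar^{-1/2}e^{-(s-s')(g(s)-g(s'))/\hbar}.\tag{3}$$

*Resonances* – For $0<\theta<\pi/4$, the choice $g=s\tan\theta$ gives the complex-scaled map $U^\theta$ of Ref. [3]. It is a Hilbert–Schmidt perturbation of a convolution operator whose spectrum is the spiral
$$\Sigma_\theta=\{\exp(-ire^{-2i\theta}):r\ge0\}\cup\{0\}.$$
Outside $\Sigma_\theta$, the spectrum of $U^\theta$ therefore consists of isolated eigenvalues of finite multiplicity. These are the *resonances*.

Multiplicities are always algebraic. The positive constants $c,C$ do not depend on $\hbar$, and operator estimates refer to the operator norm.

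## III. Model system: Classical dynamics

### A. The kicking potential

The model of Ref. [3] is the potential which vanishes at infinity and has
$$V'(q)=\kappa\,e^{-8q^2}\left[q-x_f\frac{\sinh(16x_bq)}{\sinh(16x_bx_f)}\right],\qquad\kappa,x_b,x_f>0.$$
The bracket is odd and strictly concave for $q>0$. Its zeros $0,\pm x_f$ are therefore simple, and (A1) holds. The asymptotics of the complementary error function give (A2) with $\beta=16$.

Hyperbolicity was proved in Ref. [4] for a range of parameters. For any $x_b,x_f$ and large $\kappa$, (A3) also follows from the standard anti-integrable argument [12], as follows.

Trapped orbits have $|V'(q_n)|\le4x_f$ by Eq. (1). Each $q_n$ thus lies in one of three short intervals on which $|2-V''|\ge c\kappa$. This gives invariant expanding cones, and hence hyperbolicity. If two trapped orbits visit the same intervals for $|n|\le k$, their difference obeys $c\kappa|u_n|\le|u_{n-1}|+|u_{n+1}|$ there. Hence $|u_0|+|u_1|\le C(c\kappa/2)^{-k}$. There are $3^{2k+1}$ itineraries, so $d\le\log3/\log(c\kappa/2)$, which is less than one for large $\kappa$.

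### B. Pseudo-orbits

We use hyperbolicity only through the following standard fact.

**Lemma 1.** *Assume (A1) and (A3), and let $Q$ be compact. If $X_j\in Q$ for $|j|\le n$ and $|X_{j+1}-f(X_j)|\le\ell$, then $\operatorname{dist}(X_0,\mathcal K)\le C(\ell+e^{-cn})$.*

*Proof.* For small $\ell$ and large fixed $n_0$, all $X_j$ with $|j|\le n-n_0$ are as close to $\mathcal K$ as we wish. Otherwise a limit of such sequences would be a bounded orbit outside $\mathcal K$.

Replace these points by nearest points of $\mathcal K$, and continue the sequence by true orbits in both directions. By the shadowing lemma [13], a true orbit $Y_j$ stays close to this pseudo-orbit. It is bounded, so it lies in $\mathcal K$.

The small differences $u_j=X_j-Y_j$ obey $u_{j+1}=Df(Y_j)u_j+O(|u_j|^2+\ell)$. Use the adapted norm given by the larger of the stable and unstable components. Estimating the first from $u_{j-1}$ and the second from $u_{j+1}$ gives
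$$\max_{|j|\le k}|u_j|\le\vartheta\max_{|j|\le k+1}|u_j|+C\ell,\qquad\vartheta<1.$$
Iteration proves the claim. ∎

## IV. Resonance spectra and quantum maps

### A. Overview

*Strong absorption* – Let $P:\mathbb R\to[0,1]$ be independent of $\hbar$, equal to one near $[-x_f,x_f]$, and supported in $[-R,R]$. We require that its Fourier transform satisfies
$$|\hat P(\xi)|\le Ce^{-c|\xi|^\nu}\quad\text{for some }\nu\in(d,1).\tag{4}$$
Such Gevrey cutoffs exist for every $\nu<1$. They were used for baker maps in Ref. [14].

Choose an even integer $N$ such that $L=\sqrt{2\pi\hbar N}\ge4R+\sup_{\mathbb R}|V'|+1$. Put $q_j=jL/N$, and define for $-N/2\le j,l<N/2$
$$M_{jl}=\frac{P(q_j)P(q_l)}{\sqrt{iN}}\exp\left(\frac{i\pi(j-l)^2}{N}-\frac{i[V(q_j)+V(q_l)]}{2\hbar}\right).\tag{5}$$
Without the factors $P$, this is the usual unitary quantum map on a torus. Hence $M$ is sub-unitary, and $N=O(1/\hbar)$ suffices.

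**Theorem 1.** *Assume (A1)–(A3). Let $0<\theta<\pi/4$, let $\Omega\subset\mathbb C\setminus\Sigma_\theta$ be compact, and let $0<\tau<\nu-d$ and $\varepsilon>0$. For all sufficiently small $\hbar$:*

*(i) There is a bijection, respecting multiplicities, between a set of resonances and a set of eigenvalues of $M$. The two sets contain all resonances and all eigenvalues in $\Omega$, and partners differ by at most $\exp(-\hbar^{-\tau})$.*

*(ii) $\Omega$ contains at most $\hbar^{-d-\varepsilon}$ resonances.*

*Weak absorption* – Let $n>0$ and $\bar\theta=\pi/(2n+4)$. Let $v$ be entire and even, with $v(z)=z^n(1+o(1))$ as $z\to\infty$ in $|\arg z|\le\bar\theta$. This includes the smoothed monomials of Ref. [3]. Put $P_\eta=e^{-\eta v/2\hbar}$.

**Theorem 2.** *Assume (A2) and fix $\hbar$. Consider a closed disc disjoint from $\Sigma_{\bar\theta}$, with no resonance of $U^{\bar\theta}$ on its boundary. For all small $\eta>0$, it contains as many eigenvalues of $P_\eta UP_\eta$ as resonances.*

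Sections IV B–D provide the tools. The theorems are proved in Secs. IV E and IV F.

### B. Exterior complex scaling

We first adapt exterior complex scaling [15] to integral kernels.

**Lemma 2.** *Let two contours $\gamma_1,\gamma_2$ agree outside a bounded set. Let $k(z,z')$ be an entire kernel which defines bounded operators on both. If $\|k(z,\cdot)\|_{L^2(\gamma_1)}$ is locally bounded in $z\in\mathbb C$, the two operators have the same nonzero eigenvalues with the same multiplicities.*

*Proof.* Let $\mathcal E$ be the space of entire functions which are square-integrable on $\gamma_1$, or equivalently on $\gamma_2$. Both operators map into $\mathcal E$. A generalized eigenvector for a nonzero eigenvalue lies in the range of its operator, and hence in $\mathcal E$. On $\mathcal E$ the two operators coincide by Cauchy's theorem. ∎

The next lemma says that slowly varying coefficients may be treated as constant. It is proved in Appendix A.

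**Lemma 3.** *Given positive $\sigma_\pm,C_0,\rho$, there is $\omega>0$ with the following property. Suppose that $\sigma_-\le g'\le\sigma_+$ and $|m|\le C_0$, and that $g'$ and $m$ vary by at most $\omega$ over distances $\sqrt\hbar$. If $\lambda$ has distance at least $\rho$ from all the values*
$$m(s)^2\exp\big(-ir/\gamma'(s)^2\big),\qquad s\in\mathbb R,\ r\ge0,\tag{6}$$
*then $\|(\lambda-mF_\gamma m)^{-1}\|\le2/\rho$.*

### C. Removing the continuous spectrum

Where $V\sim\hbar$, the tail is an exponential in a rescaled coordinate $y$. The next lemma gives a contour profile $b(y)$ on which the values (6) avoid a given point. It is proved in Appendix B.

**Lemma 4.** *Let $\lambda_0\notin\Sigma_\theta$. There are a number $E_*\neq0$ with $\arg E_*=-2\theta$ and a $C^1$ function $b$ on $\mathbb R$ such that:*

*(i) $0<b'<\tan2\theta$ and $b'(y)\to\tan\theta$ as $y\to+\infty$. For $y\le0$, $b'\ge ce^{3y}$ and $-\theta/2\le b\le0$.*

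*(ii) With $w(y)=E_*e^{-y-ib(y)}$, the point $\lambda_0$ has distance $\rho_0>0$ from*
$$\mathcal W=\Big\{\exp\big(-iw(y)-ir(1+ib'(y))^{-2}\big):y\in\mathbb R,\ r\ge0\Big\}\cup\{0\}.$$

Fix $x_f<R_0<R_1<R_2$ such that $P=1$ near $[-R_2,R_2]$. Let $g_0$ be smooth, odd and nondecreasing. It vanishes on $[0,R_0]$, equals $e^{-1/(s-R_0)}$ just beyond $R_0$, and equals one on $[R_1,\infty)$. Let $\chi\in C_c^\infty(-R_2,R_2)$ equal one on $[-R_1,R_1]$.

For a contour $\gamma$, we define the *interior block* $B=\chi U_\gamma\chi$. The *exterior blocks* $T_\pm$ are the compressions of $U_\gamma$ to $\pm s>R_2$.

**Proposition 1.** *Assume (A1) and (A2), and let $\lambda_0\notin\Sigma_\theta$. For small $\hbar$ there is a contour with the following properties.*

*(i) It agrees with $e^{i\theta}\mathbb R$ outside a bounded set. On $|s|\le R+2$ it has $g=tg_0$, where $t\asymp(\log1/\hbar)^{-1/2}$.*

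*(ii) $U_\gamma=T_-\oplus B\oplus T_++O(e^{-ct/\hbar})$.*

*(iii) $\|(\lambda-T_\pm)^{-1}\|\le C$ on an $\hbar$-independent disc around $\lambda_0$.*

*Proof.* *The contour* – Define $q_0\asymp(\log1/\hbar)^{1/2}$ by $V(q_0)=\hbar|E_*|$. Put $\alpha=\beta q_0$ and $y=\alpha(s-q_0)$. For a large constant $\Lambda$, chosen below, let
$$s_\Lambda=q_0-\Lambda/\alpha,\qquad t=[2\theta+b(-\Lambda)]/\alpha.$$
We take $g$ odd and continuous, with
$$g(s)=\begin{cases}t\,g_0(s),&0\le s\le s_\Lambda,\\ [2\theta+b(y)]/\alpha,&s_\Lambda\le s\le2q_0,\\ s\tan\theta,&s\ge q_0^2,\end{cases}$$
and linear on $[2q_0,q_0^2]$, where its slope is $\tan\theta+O(1/q_0)$. Then (i) holds, $g$ is nondecreasing, and $g'=b'(y)+o(1)$ uniformly for $s>s_\Lambda$.

*The potential on the contour* – We claim that, for small $\hbar$,
$$\operatorname{Im}V(\gamma)\le-c|g|,\qquad|s|\le R+2,\tag{7}$$
$$\operatorname{Im}V(\gamma)\le-c\hbar e^\Lambda,\qquad R_1\le s\le s_\Lambda,\tag{8}$$
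$$V(\gamma)/\hbar=w(y)+o(1),\qquad s\ge s_\Lambda,\tag{9}$$
where $c$ is independent of $\Lambda$.

On any fixed interval, $\operatorname{Im}V(s+ig)=gV'(s)+O(g^3)$. With (A1), this gives Eq. (7), and also Eq. (8) for $s$ up to any fixed $s_1$.

For $s_1$ large and $s_1\le s\le s_\Lambda$, (A2) gives
$$\log\frac{V(s+it)}{V(s)}=-i\beta st(1+\zeta),\qquad|\zeta|\le\tfrac14.$$
Here $3\theta s/2q_0\le\beta st\le2\theta$. Hence $-\arg V(s+it)$ lies between $\theta s/q_0$ and $5\pi/8$, and $-\operatorname{Im}V(s+it)\ge c\,sV(s)/q_0$. The function $sV(s)$ decreases and $V(s_\Lambda)\sim\hbar|E_*|e^\Lambda$, which proves Eq. (8).

For bounded $y$, Eq. (9) follows by integrating (A2) from $q_0$. For $y\ge y_1$ with $y_1$ large, both $\arg\gamma$ and $\arg\gamma'$ lie in $[0,\theta']$ for some $\theta'<\pi/4$. Therefore
$$\frac{d}{ds}\log|V(\gamma)|=-\beta\operatorname{Re}[\gamma\gamma'(1+o(1))]<0.$$
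Both $V(\gamma)/\hbar$ and $w$ are thus $O(e^{-y_1})$ there, and Eq. (9) is uniform. In particular, $|m|\le C$ everywhere, with $C$ independent of $\Lambda$.

*Decoupling* – The kernel of the remainder in (ii) is supported on three regions, up to exchanging $s$ and $s'$.

- If $R_1\le|s|\le R_2$, then $|m(s)|\le e^{-ct/\hbar}$ by Eq. (7).
- If $|s|\le R_1$ and $|s'|\ge R_2$, then $(s-s')(g(s)-g(s'))\ge(R_2-R_1)(t-|g(s)|)$. Equations (3) and (7) together give a factor $e^{-ct/\hbar}$.
- If $s\ge R_2$ and $s'\le-R_2$, Eq. (3) gives a factor $e^{-2t(s-s')/\hbar}$.

In the first two regions, Eq. (3) also gives Gaussian decay for $|s'|\ge q_0^2$. The Hilbert–Schmidt norm of the remainder is therefore at most $\hbar^{-C}e^{-ct/\hbar}$, which proves (ii).

*The exterior blocks* – By parity it suffices to treat $T_+$. On $(R_2,s_\Lambda)$ the contour is horizontal, and beyond $s_\Lambda$ its slope is at least $\sigma=ce^{-3\Lambda}$. We split the compression of $F_\gamma$ to $s>R_2$ accordingly.

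- The horizontal block is a compression of the unitary free propagator.
- The sloped block has norm at most $C\sigma^{-1/2}$, by Eq. (3) and Young's inequality.
- The mixed blocks have kernels bounded by $C\hbar^{-1/2}e^{-\sigma uu'/\hbar}$, where $u,u'$ are the distances from $s_\Lambda$. The Laplace transform is bounded on $L^2(0,\infty)$, so their norms are also at most $C\sigma^{-1/2}$.

Let $\psi(y)$ rise continuously from $0$ for $y\le-\Lambda$ to $1$ for $y\ge1-\Lambda$. Put $\tilde T=\psi mF_\gamma\psi m$. Equations (8) and (9) give
$$\|T_+-\tilde T\|\le Ce^{3\Lambda/2}\exp(-ce^\Lambda).$$
Since $\rho_0$ does not depend on $\Lambda$, we can fix $\Lambda$ so large that this is below $\rho_0/8$.

The operator $\tilde T$ involves only $s\ge s_\Lambda$, so we may continue $g$ to the left with slope $b'(-\Lambda)$. As $\alpha\sqrt\hbar\to0$, both $g'$ and $\psi m$ vary by $o(1)$ over distances $\sqrt\hbar$. Where $\psi=1$, the values (6) lie within $o(1)$ of $\mathcal W$. Elsewhere their modulus is at most $\exp(-ce^\Lambda)$, which we may take below $\rho_0/2$.

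Lemma 3 now gives $\|(\lambda_0-\tilde T)^{-1}\|\le4/\rho_0$. A Neumann series proves (iii) for $|\lambda-\lambda_0|\le\rho_0/16$. ∎

### D. Stability of open quantum maps

Let $\mathcal A_\delta$ be the class of amplitudes $a(q',q)$ which are supported in a fixed compact set and obey $|\partial^ka|\le C_k\hbar^{-\delta|k|}$. We write $U[a]$ for the operator with kernel $a(q',q)K(q,q')$.

The counting bound in the next proposition is known for open maps [6]. What we need is the resolvent bound, which follows the determinant method of Tang and Zworski [16]. Propagating cutoffs for a logarithmic time is an idea also used in Ref. [8].

**Proposition 2.** *Assume (A1) and (A3). Let $a\in\mathcal A_\delta$ for every $\delta>0$, put $X=U[a]$, and fix $r,\varepsilon>0$. For small $\hbar$, $X$ has at most $\hbar^{-d-\varepsilon}$ eigenvalues with $|\lambda|\ge r$. Moreover, there is a set $Z$ of at most $\hbar^{-d-\varepsilon}$ points such that*
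$$\|(\lambda-X)^{-1}\|\le\exp\big(\hbar^{-d-\varepsilon}\log(1/\rho)\big)\tag{10}$$
*whenever $|\lambda|\ge r$, $0<\rho\le1/2$ and $\operatorname{dist}(\lambda,Z)\ge\rho$.*

*Proof.* *One step* – Fix $\delta<1/2$ and put $\ell=\hbar^\delta$. For $a_1\in\mathcal A_\delta$, the operator $U[a_1]$ is a pseudodifferential operator composed with a Fourier transform and unimodular factors. The Calderón–Vaillancourt theorem [17] gives $\|U[a_1]\|\le C$.

For $a_1,a_2\in\mathcal A_\delta$ we also have
$$U[a_2]U[a_1]=O(\hbar^\infty)\quad\text{if }\operatorname{dist}\big(\operatorname{supp}a_2,f(\operatorname{supp}a_1)\big)\ge c\ell.\tag{11}$$
Indeed, the phase $S(x_2,x_1)+S(x_1,x_0)$ has an $x_1$-derivative of modulus $|f(x_0,x_1)-(x_1,x_2)|\ge c\ell$. Each integration by parts gains $\hbar/\ell^2$.

*Many steps* – Let $Q$ be a fixed compact set containing $\operatorname{supp}a$, and put $\psi_0^\pm=1$. Recursively, let $\psi_j^\pm$ equal one within distance $\ell$ of $f^{\pm1}(Q\cap\operatorname{supp}\psi_{j-1}^\pm)$ and vanish beyond distance $3\ell$. Mollifying indicator functions makes these cutoffs bounded in $\mathcal A_\delta$, uniformly in $j$.

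The operators $E_j=U[a(1-\psi_j^+)]X^j$ satisfy $E_0=0$ and
$$E_j=U[a(1-\psi_j^+)]\big(U[a\psi_{j-1}^+]X^{j-1}+E_{j-1}\big).$$
Equation (11) gives $\|E_j\|\le C^jO(\hbar^\infty)$. The same argument applies backwards. Using $1-\psi^+\psi^-=(1-\psi^+)+\psi^+(1-\psi^-)$, we obtain for $n=\lceil C_1\log(1/\hbar)\rceil$
$$X^{2n+1}=X^n\,U[a\psi_n^+\psi_n^-]\,X^n+O(\hbar^\infty).\tag{12}$$

*Finite rank* – Each point in the support of $a\psi_n^+\psi_n^-$ is the midpoint of a pseudo-orbit of length $2n+1$ in $Q$, with jumps $O(\ell)$. For large $C_1$, Lemma 1 places it within $C\ell$ of $\mathcal K$. The support is thus covered by $O(\ell^{-2d-\varepsilon/4})$ squares of side $\ell$. We split the amplitude accordingly by a partition of unity in $\mathcal A_\delta$.

On a square centered at $(x',x)$, the exponential in $K$ equals $e^{-i(q-x)(q'-x')/\hbar}$ times unimodular functions of one variable. Expand the product of this factor and the amplitude in a Fourier series in $(q'-x')/\ell$. Each derivative costs $\ell^2/\hbar$, so keeping $O((\ell^2/\hbar)^2)$ modes leaves an error $O(\hbar^\infty)$.

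For $\delta$ close to $1/2$ and $k=2n+1$, Eq. (12) therefore gives
$$X^k=G+E,\qquad\operatorname{rank}G\le J=\hbar^{-d-\varepsilon/2},\quad\|G\|\le\hbar^{-C},\quad E=O(\hbar^\infty).$$

*Determinant* – For $|z|\le8/r$ we have $|z|^k\le\hbar^{-C}$. Put $G(z)=z^kG(1-z^kE)^{-1}$, so that
$$1-z^kX^k=(1-G(z))(1-z^kE).$$
The function $D(z)=\det(1-G(z))$ is holomorphic, with $D(0)=1$ and $\log|D|\le H=CJ\log(1/\hbar)$. By Jensen's formula it has at most $CH$ zeros $z_j$ in $|z|\le4/r$. An eigenvalue $\lambda$ of $X$ with $|\lambda|\ge r$ gives a zero at $1/\lambda$ of at least the same multiplicity. This proves the counting bound.

Dividing out Blaschke factors and applying Harnack's inequality gives
$$|D(z)|\ge e^{-CH}\prod_j\frac{r|z-z_j|}{8},\qquad|z|\le1/r.$$
Let $Z=\{1/z_j\}$, and note that $|z_j|\ge1/\|X\|$. We may assume $|\lambda|\le2\|X\|$, since Eq. (10) is otherwise trivial. Then $z=1/\lambda$ satisfies $|z-z_j|\ge c\rho$. Equation (10) now follows from the finite-rank inequality [18]
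$$\|(1-G(z))^{-1}\|\le\frac{(1+\|G(z)\|)^J}{|D(z)|}$$
and the identity $(1-zX)^{-1}=\sum_{j<k}z^jX^j(1-z^kX^k)^{-1}$. ∎

### E. Strong absorption

We now prove Theorem 1. Put $A=PUP$, which satisfies the hypothesis of Proposition 2.

*The interior block also satisfies it* – The amplitude of $B$ is $\chi(s)\chi(s')\gamma'(s')e^{\Phi/\hbar}$, where
$$\Phi=iS(\gamma(s),\gamma(s'))-iS(s,s').$$
Put $\varrho=|g(s)|+|g(s')|$. Equation (7) and the monotonicity of $g$ give $\operatorname{Re}\Phi\le-c\varrho$. Our choice of $g_0$ gives $|g^{(j)}|\le C_{j,\delta}|g|^{1-\delta}$ for every $\delta>0$. Hence
$$|\partial^k\Phi|/\hbar\le C\hbar^{-\delta}(\varrho/\hbar)^{1-\delta}.$$
In the derivatives of $e^{\Phi/\hbar}$, powers of $\varrho/\hbar$ are absorbed by $e^{-c\varrho/\hbar}$. The amplitude thus lies in every $\mathcal A_\delta$.

*An entire opening* – For a small constant $\mu>0$, let
$$\tilde P=P*\phi,\qquad\phi(x)=\frac{\sin(\mu x/\hbar)}{\pi x}e^{-x^2/\hbar}.$$
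The transform $\hat\phi$ is the indicator of $|\xi|\le\mu/\hbar$ convolved with a normalized Gaussian of variance $2/\hbar$. So $0\le\hat\phi\le1$, and $\hat\phi=1+O(e^{-c/\hbar})$ for $|\xi|\le\mu/2\hbar$. By Eq. (4), $\sup_{\mathbb R}|P-\tilde P|\le Ce^{-c\hbar^{-\nu}}$. With $\tilde A=\tilde PU\tilde P$ this gives
$$\|A-\tilde A\|\le Ce^{-c\hbar^{-\nu}}.\tag{13}$$

Estimating $\phi$ directly shows that, for $|\operatorname{Im}z|\le\mu$,
$$|\tilde P(z)|\le C\hbar^{-1}\exp\frac{2\mu|\operatorname{Im}z|-(|\operatorname{Re}z|-R)_+^2}{\hbar}.\tag{14}$$
The same estimate applied to $(1-P)*\phi$ gives $\tilde P(z)=1+O(e^{-c/\hbar})$ for $|\operatorname{Re}z|\le R_2$ and $|\operatorname{Im}z|\le t$.

*Comparison with the interior block* – Let $\gamma_1$ agree with $\gamma$ for $|s|\le R+2$ and return linearly to the real axis at $|s|=R+3$. Let $\tilde A_1$ be the operator with kernel $\tilde P(z)K(z,z')\tilde P(z')$ on $\gamma_1$. By Lemma 2, it has the same nonzero eigenvalues as $\tilde A$. We claim that
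$$\|\tilde A_1-B\|\le Ce^{-ct/\hbar}.\tag{15}$$
To see this, put $u=\max(|s|,|s'|)$ and compare the kernels.

- For $u\le R_1$, they differ only through $\tilde P=1+O(e^{-c/\hbar})$.
- For $R_1\le u\le R+2$, we have $\varrho\ge t$. By Eqs. (7) and (14), both kernels are at most $\hbar^{-C}e^{-(c-2\mu)\varrho/\hbar}$. Here $c$ does not depend on $\mu$, so we may take $\mu<c/4$.
- For $u\ge R+2$, the kernel of $B$ vanishes. That of $\tilde A_1$ is at most $\hbar^{-C}\exp([Ctu-(u-R)^2]/\hbar)$, and $t\to0$.

These bounds give Eq. (15) in the Hilbert–Schmidt norm.

*Comparison with the matrix* – The following lemma is proved in Appendix C.

**Lemma 5.** *There is an isometry $\iota:\mathbb C^N\to L^2(\mathbb R)$ with $\|A-\iota M\iota^*\|\le Ce^{-c\hbar^{-\nu}}$.*

*Conclusion* – Cover $\Omega$ by finitely many discs whose doubles avoid $\Sigma_\theta$ and lie in discs given by Proposition 1. For each of them we have the chain
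$$U^\theta\cong U_\gamma\approx T_-\oplus B\oplus T_+,\qquad B\approx\tilde A_1\cong\tilde A\approx A\approx\iota M\iota^*.\tag{16}$$
Here $\cong$ means equality of nonzero eigenvalues, by Lemma 2. The sign $\approx$ means a difference of norm $O(e^{-c\hbar^{-\nu}})$, where we use $t/\hbar\gg\hbar^{-\nu}$.

Choose $\tau'>\tau$, and decrease $\varepsilon$ if necessary, so that $\tau'+d+\varepsilon<\nu$. Choose $r>0$ smaller than $|\lambda|$ on all the doubled discs. Let $Z$ be the union of the sets from Proposition 2 for $A$ and for the finitely many blocks $B$. Let $\mathcal D$ be the union of the open discs of radius $\rho=\exp(-\hbar^{-\tau'})$ around $Z$. Each component of $\mathcal D$ has diameter at most $2\rho|Z|\le\exp(-\hbar^{-\tau})$.

In a doubled disc and outside $\mathcal D$, the resolvents of $A$, $B$ and $T_-\oplus B\oplus T_+$ are bounded by $\exp(\hbar^{-\tau'-d-\varepsilon})$. This is much smaller than $e^{c\hbar^{-\nu}}$. Every $\approx$ in Eq. (16) has one of these three operators on one side. Along the straight line between the two sides, the resolvent therefore exists outside $\mathcal D$. The Riesz projection of each component of $\mathcal D$ in the doubled disc varies continuously and keeps its rank.

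The blocks $T_\pm$ have no spectrum in the doubled disc. Hence all resonances and eigenvalues of $M$ in $\Omega$ lie in $\mathcal D$. Each component meeting $\Omega$ contains equally many resonances, eigenvalues of $A$, and eigenvalues of $M$. Pairing within components proves (i), and the counting bound for $A$ proves (ii). ∎

### F. Weak absorbing potentials

We now prove Theorem 2. The scheme is that of Ref. [10], with Lemma 3 supplying the uniform resolvent bound. Write $\theta=\bar\theta$.

*Rotation* – On each line $e^{i\varphi}\mathbb R$ with $0\le\varphi\le\theta$, the kernel $K$ is bounded and $|P_\eta|\le Ce^{-c|z|^n}$. The rotated operator is therefore Hilbert–Schmidt.

For $k\ge2$, the trace of its $k$th power is a cyclic integral. As a function of the scaling factor, this integral is holomorphic in the open sector, continuous up to its edges, and invariant under real dilations. It is thus constant. The regularized determinant $\det_2$ is determined by these traces. Hence $P_\eta UP_\eta$ and $P_\eta U^\theta P_\eta$ have the same nonzero eigenvalues with the same multiplicities.

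*The free part* – On $\gamma=(1+i\tan\theta)s$ we have, uniformly as $\eta\to0$,
$$P_\eta(\gamma)^2=\exp(-\eta e^{in\theta}|\gamma|^n/\hbar)+o(1).$$
The leading term varies on the scale $\eta^{-1/n}$. Since $e^{in\theta}=ie^{-2i\theta}$, the values (6) for $m=P_\eta$ lie within $o(1)$ of $\Sigma_\theta$. By Lemma 3, $\mathcal R_\eta(\lambda)=(\lambda-P_\eta F_\gamma P_\eta)^{-1}$ is uniformly bounded near the disc.

*Convergence* – The operator $P_\eta$ and its adjoint tend strongly to one. Hence $\mathcal R_\eta\to\mathcal R_0=(\lambda-F_\gamma)^{-1}$ strongly. Since $W=U^\theta-F_\gamma$ is Hilbert–Schmidt, $\mathcal R_\eta P_\eta WP_\eta\to\mathcal R_0W$ in the Hilbert–Schmidt norm, locally uniformly in $\lambda$.

The eigenvalues of $P_\eta U^\theta P_\eta$ in the disc are the zeros of $\det_2(1-\mathcal R_\eta P_\eta WP_\eta)$, with multiplicities [18]. The resonances are the zeros of the limit $\det_2(1-\mathcal R_0W)$. Hurwitz's theorem completes the proof. ∎

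## V. Summary and discussion

### A. Summary of the results

Absorption recovers the resonances of kicked scattering systems in two limits. At fixed $\hbar$, weak absorption converges without any assumption on the classical dynamics. For hyperbolic systems and $\hbar\to0$, a fixed smooth opening suffices, and the problem reduces to the finite matrix (5). In the second limit, counting eigenvalues of an open map is a valid test of the fractal Weyl law away from the spiral. Both results apply to the model of Ref. [3], the second at large kick strength.

### B. Discussion

Theorem 1 does not conflict with the computations of Ref. [3]. Its proof requires $V(R)\gg\hbar$, so that the force at the opening carries particles away. Those computations used $\hbar\approx3\times10^{-3}$, while their potential is below $10^{-4}$ in the whole repulsive region. They also used sharp or very steep absorbers. The failure observed there therefore does not extend to strong absorption in general.

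The result has the following limits:

(i) It is asymptotic, and we give no explicit bound on how small $\hbar$ must be.

(ii) It does not cover sharp projectors or resonances approaching $\Sigma_\theta$. However, every $\lambda\neq0,1$ lies off the spiral for some $\theta$.

(iii) It gives no lower bound on the number of resonances.

### C. Future directions

Theorem 1 transfers any eigenvalue-free region of $M$ to the resonances, so gap theorems for open maps [19] become relevant to kicked scattering systems. Proposition 1 does not use hyperbolicity and also removes the continuous spectrum when the phase space is mixed. Matching individual eigenvalues in that case would require a substitute for Proposition 2.

## Appendix A: Slowly varying coefficients

We prove Lemma 3. Rescale so that $\hbar=1$, and put $T=mF_\gamma m$. Take a smooth partition $\sum_j\chi_j^2=1$ with $\chi_j(s)=\chi_0(s/\ell-j)$, where $\chi_0$ has compact support and $\ell=\omega^{-1/2}\ge1$.

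Let $T_j$ be the convolution obtained by freezing $m$ and $\gamma'$ at $s=j\ell$. Its Fourier multiplier is $m^2e^{-i\xi^2/2\gamma'^2}$. Hence $\|(\lambda-T_j)u\|\ge\rho\|u\|$.

The kernel of $\chi_jT-T_j\chi_j$ is
$$\chi_j(s)(T-T_j)(s,s')+[\chi_j(s)-\chi_j(s')]T_j(s,s').$$
For $s\in\operatorname{supp}\chi_j$, the coefficients between $s$ and $s'$ differ from the frozen ones by at most $C\omega(\ell+|s-s'|)$. By Eq. (3), the root of the sum over $j$ of the squared moduli of these kernels is at most
$$C(\omega\ell+\ell^{-1})e^{-\sigma_-(s-s')^2/2}.$$
Now write $\chi_j(\lambda-T)u=(\lambda-T_j)\chi_ju-(\chi_jT-T_j\chi_j)u$ and sum the squared norms. Young's inequality gives
$$\|(\lambda-T)u\|\ge(\rho-C\sqrt\omega)\|u\|.$$
The same argument applies to the adjoint, which proves the lemma. ∎

## Appendix B: Profile of the contour

We prove Lemma 4. For parameters $\Gamma,y_0>0$, put $E_*=\Gamma e^{-2i\theta}/\sin2\theta$, so that $\operatorname{Im}E_*=-\Gamma$. Define the continuous function $b$ by
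$$b(y)=\tfrac13\tan\theta\,\big(e^{3(y-y_0)}-1\big),\qquad y\le y_0,$$
$$b'(y)=\tan\!\big(\theta-\tfrac12\arg(1-e^{-y-ib})\big),\qquad y\ge y_0.\tag{B1}$$
Both expressions give $b'(y_0)=\tan\theta$. Equation (B1) describes an anti-Stokes line of the exponential potential at energy $E_*$.

*Property (i)* – In the cone $0\le b\le y\tan2\theta$,
$$|\tan\arg(1-e^{-y-ib})|\le\frac{b}{e^y-1}<\tan2\theta.$$
Hence $0<b'<\tan2\theta$ there, so the solution stays in the cone for all $y\ge y_0$. The same bound shows that $b'\to\tan\theta$. The claims for $y\le0$ follow from $\tfrac13\tan\theta\le\theta/2$.

*Geometry of the rays* – The nonzero points of $\mathcal W$ are the values $e^{-iE}$ with $E$ on the rays
$$w(y)+r(1+ib'(y))^{-2},\qquad r\ge0.$$
All these rays point downwards. For $y\ge y_0$, Eq. (B1) says that their direction is that of $E_*-w$. They therefore cross the line $\operatorname{Im}E=-\Gamma$ exactly at $E_*$, and so does the limiting ray for $y=\infty$.

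For $y\le y_0$, we have $-\operatorname{Im}w=|E_*|e^{-y}\sin(2\theta+b)$. Its logarithmic derivative is at most $-1+\tan\theta/\tan(3\theta/2)\le-1/3$. Thus
$$-\operatorname{Im}w\ge\Gamma e^{y_0/3}\qquad\text{for }y\le-3y_0.\tag{B2}$$
On $[-3y_0,\infty]$, the slope $b'$ stays in a compact subset of $(0,\infty)$.

*Property (ii) for $|\lambda_0|<1$* – Take $\Gamma=-\log|\lambda_0|$, and suppose that $\lambda_0\in\overline{\mathcal W}$. By Eq. (B2) and compactness, $\lambda_0=e^{-iE}$, where $E$ lies on a ray with $y\in[-3y_0,\infty]$ and $\operatorname{Im}E=-\Gamma$.

If $y\ge y_0$, then $E=E_*$. Otherwise, for small $y_0$, we have $|w-E_*|\le Cy_0$ and $\tfrac12\tan\theta\le b'\le\tan\theta$. This gives $|E-E_*|\le Cy_0$, with $C$ independent of $y_0$. But $e^{-iE_*}\in\Sigma_\theta$ and $\lambda_0\notin\Sigma_\theta$, a contradiction for small $y_0$.

*Property (ii) for $|\lambda_0|\ge1$* – Here $\lambda_0\ne1$. Fix $y_0=1$, so that $w$ is proportional to $\Gamma$. By Eq. (B2), a point of a ray with $\operatorname{Im}E\ge-\Gamma$ has $y\ge-3$, and hence $|E|\le C\Gamma$. For small $\Gamma$ it follows that
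$$\mathcal W\subset\{|\lambda|\le e^{-\Gamma}\}\cup\{|\lambda-1|\le C\Gamma\},$$
and this closed set avoids $\lambda_0$. ∎

## Appendix C: Reduction to a finite matrix

We prove Lemma 5. Let $\tilde K=\tilde PK\tilde P$ be the kernel of $\tilde A$, and put
$$\mathcal F(p,p')=\iint e^{-i(pq+p'q')/\hbar}\tilde K(q,q')\,dq\,dq'.$$
Shift the integration variable with the larger frequency by $\pm i\mu$. Then
$$|\operatorname{Im}S|\le\mu\big(|q-q'|+\tfrac12\sup|V'|+C\mu\big).$$
Equation (14) controls the region outside $[-R,R]^2$. With $L_0=2R+\tfrac12\sup|V'|$, we obtain
$$|\mathcal F(p,p')|\le\hbar^{-C}\exp\Big(-\frac\mu\hbar\big[\max(|p|,|p'|)-L_0-C\mu\big]\Big).$$
Since $L/2\ge L_0+1/2$, for small $\mu$ this is exponentially small outside the square $[-L/2,L/2]^2$, and it decays exponentially at infinity.

Put $\Delta=L/N=2\pi\hbar/L$ and $\operatorname{sinc}x=\sin(\pi x)/\pi x$. The functions $e_j(q)=\Delta^{-1/2}\operatorname{sinc}(q/\Delta-j)$, $j\in\mathbb Z$, are orthonormal. By Poisson summation, the kernel
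$$\sum_{j,l\in\mathbb Z}\Delta\,\tilde K(q_j,q_l)\,e_j(q)e_l(q')$$
has the transform $\sum_{k\in\mathbb Z^2}\mathcal F((p,p')+Lk)$ inside the square and zero outside. By Plancherel's theorem it differs from $\tilde K$ by $O(e^{-c/\hbar})$ in the Hilbert–Schmidt norm.

Replacing $\tilde P$ by $P$ at the grid points costs $O(e^{-c\hbar^{-\nu}})$ in the same norm, by the uniform bound on $P-\tilde P$ and Eq. (14). The resulting coefficients $\Delta P(q_j)K(q_j,q_l)P(q_l)$ vanish unless $|q_j|,|q_l|\le R<L/2$, and they equal $M_{jl}$. Let $\iota$ map the $j$th unit vector to $e_j$. Together with Eq. (13), this proves the lemma. ∎
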